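\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\pos}{\mathrm{pos}}

\title{The Limits of Proportional Representation by Committee Scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Committee scoring rules are monotone: a winner never loses by being ranked higher. The ranked-ballot rules used for proportional representation are not. We ask how proportional a rule can be if it maximizes a monotone score of committees. For committee scoring rules there is no guarantee at all: with enough candidates, each of them may deny a seat to a solid coalition of 99\% of the voters. Nonlinear scores do much better. We give a monotone score that provides proportionality for solid coalitions up to a factor of five, for all numbers of seats and candidates. Our main result is that the factor cannot be reduced to one. No monotone score of any form is Droop proportional for three or more seats, and none achieves a factor below $9/8$ for large committees. For two seats we give a monotone Droop proportional rule, which answers the two-seat case of a question that goes back to Woodall.
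\end{abstract}

\section{Introduction}

The theorems of Smith~\cite{smith} and Young~\cite{young} explain why one would choose a winner by adding up points: this is what consistency across electorates amounts to. Skowron, Faliszewski, and Slinko~\cite{sfs} proved the corresponding theorem for committees. A rule that ranks committees is symmetric, consistent, continuous, and respects committee dominance exactly when it is a committee scoring rule. They stress the breadth of this class, and one of the purposes they list for it is proportional representation.

For ranked ballots, the standard test of proportional representation is Dummett's proportionality for solid coalitions~\cite{dummett}. Suppose that $n$ voters fill $k$ seats, and that more than $\ell n/(k+1)$ of them put the same set of candidates at the top of their ballots, in any order. Then $\ell$ members of this set should be elected, or all of them if there are fewer. This is called \emph{Droop proportionality}. We call a rule \emph{$\alpha$-proportional} if it gives the same guarantee to coalitions that are $\alpha$ times larger.

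The single transferable vote (STV) is Droop proportional, but it is not monotone: a winner can be turned into a loser by gaining support. Whether any rule has both properties is a question that goes back to Woodall~\cite{woodall94,woodall97}; see also Aziz and Lee~\cite{azizlee}. Committee scoring rules are monotone~\cite{efss}, so they are the first place to look. They fail in the strongest sense.

\begin{maintheorem}[\bf Committee Scoring Rules]\label{thm:linear}
For every $k$ and $\varepsilon>0$ the following holds if there are sufficiently many candidates. Every committee scoring rule has a profile at which a fraction $1-\varepsilon$ or more of the voters put the same set $T$ on top, and some winning committee is disjoint from $T$.
\end{maintheorem}

The monotonicity of committee scoring rules has nothing to do with addition. It holds because raising a candidate helps the committees that contain her and does not help the others. We call any function of committees and profiles with this property a \emph{monotone score}. It may be nonlinear or lexicographic, and it may depend on the names of voters and candidates. Maximizing a monotone score is the usual way to obtain a monotone rule, and this additional freedom changes the picture.

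\begin{maintheorem}[\bf Approximately Proportional Scores]\label{thm:upper}
For all numbers of seats and candidates:
\begin{enumerate}
\item[(i)] Some anonymous and neutral monotone score rule is $5$-proportional.
\item[(ii)] For each $\varepsilon\in(0,1]$, some anonymous and neutral monotone score rule elects at least $\min(\ell,|T|)$ members of every set $T$ that is put on top by more than $(1+\varepsilon)(\ell+9/\varepsilon^2)\,n/(k+1)$ voters.
\end{enumerate}
\end{maintheorem}

To our knowledge, this is the first deterministic monotone rule that is proportional up to a constant factor for all solid coalitions. One might hope that a better score brings the factor down to one. Our main result is that none does.

\begin{maintheorem}[\bf Impossibility of Proportional Scores]\label{thm:lower}
Suppose that the number of candidates is sufficiently large in terms of $k$.
\begin{enumerate}
\item[(i)] If $k\ge 3$, no monotone score rule is Droop proportional.
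\item[(ii)] If $k\ge 20$, no monotone score rule is proportional for the larger Hare quota $n/k$.
\item[(iii)] If $\alpha<9/8$ and $k$ is sufficiently large, no monotone score rule is $\alpha$-proportional.
\end{enumerate}
\end{maintheorem}

The theorem assumes no anonymity, neutrality, consistency, or continuity, and it uses proportionality only for $\ell=1$. Together with Theorem~\ref{thm:upper}, it shows that the price of scoring committees monotonically is a constant strictly greater than one. For a single seat there is no such price: the median rank is a monotone score that respects solid majorities.

The obstruction is a cycle. Given a winning committee, we change the ballots so that none of its members loses ground against a non-member, and yet a new solid coalition is left without a seat. The score of the committee has not dropped, so the new winner has a strictly higher score. With one seat this process must stop, because fewer and fewer candidates remain above the winner. With several seats, the candidates it produces can be used to force the earlier members out. This restores the supply of candidates, and the process goes on forever.

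A monotone rule need not come from a score, and our last result is proved without one.

\begin{maintheorem}[\bf Two Seats]\label{thm:two}
For $k=2$ there is an anonymous, resolute, polynomial-time rule that is monotone and Droop proportional.
\end{maintheorem}

We do not settle Woodall's question for $k\ge3$. What we show is that a positive answer cannot come from a monotone score.

Section~\ref{sec:related} reviews earlier work. Sections~\ref{sec:model} and~\ref{sec:axioms} introduce the rules and the axioms, Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:concl} lists open questions.

\section{Related Work}\label{sec:related}

Committee scoring rules were introduced by Elkind et al.~\cite{efss} and characterized in~\cite{sfs}. For approval ballots, the analogous class contains a proportional rule, namely Proportional Approval Voting; see Lackner and Skowron~\cite{ls} and Dong and Lederer~\cite{dl}. Theorem~\ref{thm:linear} shows that ranked ballots behave differently. For one seat, Kondratev and Nesterov~\cite{kn} measured the power of solid coalitions under positional rules. Theorem~\ref{thm:lower} is similar in spirit to the limits on welfarist approval rules proved by Peters and Skowron~\cite{ps}, but it concerns a different class of objectives and has a different proof.

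Several rules besides STV are proportional for solid coalitions, including the Expanding Approvals Rule~\cite{azizlee}, which satisfies weakened forms of monotonicity. Aziz et al.~\cite{alppr} reconciled proportionality with monotonicity in the number of seats. Recent work treats feasibility constraints~\cite{kps} and veto versions of the axiom~\cite{agl}. We know of no rule for $k\ge2$ that has been proved both Droop proportional and monotone in the ballots. Woodall's descending coalition rules~\cite{woodall97} achieve this for one seat by working directly with the coalitions, as our two-seat rule does.

The score behind Theorem~\ref{thm:upper} measures a strengthening of local stability~\cite{aefls}, modeled on the axiom PJR+ of Brill and Peters~\cite{bp}. Approximately locally stable committees exist by a theorem of Jiang, Munagala, and Wang~\cite{jmw}; see also~\cite{cjmw,clrvw}. We borrow two ideas from this line of work: iterated rounding from~\cite{jmw}, and a Lindahl-type equilibrium for ordinal preferences from Song, Nguyen, and Lin~\cite{snl}. We add capacities to the equilibrium, which gives guarantees to coalitions deserving several seats. We claim no novelty for the single-seat guarantee of stable committees. The cyclic ballots in the proof of Theorem~\ref{thm:lower} are nested copies of Condorcet's paradox.

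\section{Multiwinner Rules and Scores}\label{sec:model}

\subsection{Multiwinner Elections}

There is a set $A$ of $m$ candidates, and a \emph{committee} is a $k$-element subset of $A$, where $1\le k<m$. A \emph{profile} assigns a linear order of $A$, called a ballot, to each of $n\ge1$ voters. We write $\pos_v(c)$ for the position of $c$ on the ballot of $v$, the best position being $1$, and $[t]$ for $\{1,\dots,t\}$. A voter puts a nonempty set $T$ \emph{on top} if its members occupy her first $|T|$ positions. To \emph{raise} $x$ is to swap it, on one ballot, with the candidate just above it.

A \emph{rule} selects a nonempty set of winning committees at each profile. It is \emph{resolute} if it always selects one. For a rule that ranks all committees, as in~\cite{sfs}, the winners are the top-ranked committees.

\subsection{Committee Scoring Rules and Monotone Score Rules}

\paragraph{Committee Scoring Rules.}
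The position of a committee on a ballot is the set of positions of its members. A position $I$ \emph{dominates} $J$ if, for each $i\in[k]$, the $i$-th smallest element of $I$ is at most that of $J$. A \emph{committee scoring rule} is given by a real function $\lambda$ on positions, with $\lambda(I)\ge\lambda(J)$ whenever $I$ dominates $J$. It selects the committees with the largest sum of $\lambda$ over all ballots. By~\cite[Theorem~A]{sfs}, a transitive ranking rule for committees has this form if and only if it is anonymous, neutral, consistent, continuous, and satisfies committee dominance. Theorem~\ref{thm:linear} therefore applies to all rules with these properties.

\paragraph{Monotone Score Rules.}
The following class is much larger.

\begin{definition}[Monotone score]
A \emph{score} assigns to each committee $W$ and profile $P$ an element $\Phi(W,P)$ of a linearly ordered set. It is \emph{monotone} if, whenever $P'$ results from $P$ by raising $x$,
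\[
\Phi(W,P')\ge\Phi(W,P)\ \text{ if } x\in W,
\qquad
\Phi(W,P')\le\Phi(W,P)\ \text{ if } x\notin W .
\]
A \emph{monotone score rule} selects all maximizers of a monotone score.
\end{definition}

Committee scoring rules are examples. So are their variants in which the sum is replaced by a minimum, a median, or any other nondecreasing function. Another example is the smallest majority margin of a member over a non-member. A lexicographic combination of monotone scores is monotone. In particular, the class is closed under breaking ties by a fixed order of the committees.

\section{Axioms}\label{sec:axioms}

A rule is \emph{anonymous} if it ignores the names of the voters, and \emph{neutral} if it commutes with renaming the candidates.

\begin{definition}[Monotonicity]
A rule is \emph{monotone} if a candidate who belongs to a winning committee still belongs to a winning committee after she is raised.
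\end{definition}

Every monotone score rule is monotone. Indeed, let $W\ni x$ win at $P$, let $P'$ result from raising $x$, and let $x\notin W'$. Then $\Phi(W,P')\ge\Phi(W,P)\ge\Phi(W',P)\ge\Phi(W',P')$.

\begin{definition}[Proportionality]
A rule is \emph{$\alpha$-proportional} if, for every integer $\ell\ge1$ and every set $T$ put on top by more than $\alpha\ell n/(k+1)$ voters, each winning committee contains at least $\min(\ell,|T|)$ members of $T$. It is \emph{Droop proportional} if this holds for $\alpha=1$. It is \emph{Hare proportional} if the conclusion holds whenever at least $\ell n/k$ voters put $T$ on top.
\end{definition}

\section{Proofs of Main Results}\label{sec:proofs}

Sections~\ref{sec:linear} and~\ref{sec:upper} prove Theorems~\ref{thm:linear} and~\ref{thm:upper}. Section~\ref{sec:tools} develops four operations on profiles that cannot lower the score of a given committee. Sections~\ref{sec:droop} and~\ref{sec:hare} arrange them into the cycles that prove Theorem~\ref{thm:lower}. Section~\ref{sec:two} proves Theorem~\ref{thm:two}. The four proofs are independent of each other.

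\subsection{Committee Scoring Rules Give No Guarantee}\label{sec:linear}

We may assume that $\varepsilon\in(0,1)$ is rational. Let $K=\lceil4k^3/\varepsilon\rceil$, $\beta=K^K$, and $m\ge(2k+1)\beta$. We describe the profile as a distribution over ballots with rational probabilities.

\paragraph{Finding a Flat Range of Positions.}
Write $J(r)=\{r+1,\dots,r+k\}$. This position dominates every position whose elements all exceed $r$. Let $\Delta=\lambda(J(0))-\lambda(J(\beta))\ge0$. The differences $\lambda(J(K^{s-1}))-\lambda(J(K^s))$, for $s\in[K]$, sum to at most $\Delta$. So there is $r=K^s\le\beta$ with
\[
\lambda(J(r/K))-\lambda(J(r))\le\Delta/K .
\]
Fix disjoint sets $T$ and $B$ of $r$ and $k$ candidates. At least $k$ candidates remain.

\paragraph{The Majority.}
A fraction $1-\varepsilon$ of the voters rank $T$ first, in uniformly random order, then $B$, and then the rest. Here $B$ has position $J(r)$. Any committee has a member in the first $r/K$ positions with probability at most $k/K$. Its expected score thus exceeds that of $B$ by at most
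\begin{equation}\label{eq:maj}
\Delta/K+k\Delta/K\le\varepsilon\Delta/(2k^2).
\end{equation}

\paragraph{The Minority.}
Each remaining voter draws $i\in[k]$ uniformly and puts a uniformly random sequence of $i$ members of $B$ first. She continues with the other candidates outside $T$ in uniformly random order, and ends with $T$. For $0\le j\le k$, let $g_j$ be the expectation of $\lambda([j]\cup U)$, where $U$ is a uniformly random $(k-j)$-subset of $\{j+1,\dots,m-r\}$. Given $i$, the expected score of $B$ is $g_i$.

Let $W\ne B$ be disjoint from $T$. Condition on $i$ and on the first $i$ candidates, and suppose that at most $j$ of them belong to $W$, where $j\in\{i-1,i\}$. We claim that the expected score of $W$ is at most $g_j$. Choose at random $k-j$ of its members below position $i$, and replace the positions of the other $j$ members by $[j]$. The result dominates the position of $W$. It has the form $[j]\cup U'$, where $U'$ is a uniformly random subset of $\{i+1,\dots,m-r\}$. For $j=i$ this proves the claim. For $j=i-1$, we obtain the distribution of $U$ by replacing, with a suitable probability, a random element of $U'$ by $i$. This does not lower the score, and the claim follows.

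With probability at least $1/k$, one of the first $i$ candidates is outside $W$. Given $i$, the expected advantage of $B$ over $W$ is therefore at least $\max(0,g_i-g_{i-1})/k$. Averaged over $i$, it is at least $(g_k-g_0)/k^2$. We have $g_k=\lambda(J(0))$. A random $k$-subset of $[m-r]$ meets $[\beta]$ with probability at most $1/2$, so $g_0\le\lambda(J(\beta))+\Delta/2$. Hence the advantage is at least $\Delta/(2k^2)$.

The same bound holds if $W$ meets $T$. Indeed, replacing its members in $T$ by unused candidates outside $T\cup B$ does not lower its score on any minority ballot.

\paragraph{Comparing the Two Groups.}
The minority has weight $\varepsilon$. By~\eqref{eq:maj}, the total score of $B$ is at least that of every committee meeting $T$. So some winning committee is disjoint from $T$, which proves Theorem~\ref{thm:linear}.\qed

\subsection{A Monotone Score That Is Proportional up to a Constant}\label{sec:upper}

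\paragraph{Defining the Score.}
For a set $W$ of candidates, $c\notin W$, and $M\subseteq W$, let $V(W,c,M)$ be the set of voters who rank no member of $W\setminus M$ above $c$. For $\kappa\ge0$ put
\[
\Phi_\kappa(W,P)=-\max_{c\notin W,\ M\subseteq W}\ \frac{|V(W,c,M)|}{|M|+1+\kappa}.
\]
Raising a member of $W$ can only shrink the sets $V(W,c,M)$, and raising a non-member can only enlarge them. So $\Phi_\kappa$ is monotone. Its rule is anonymous and neutral.

\begin{lemma}\label{lem:suffices}
Suppose that some set $W_0$ of at most $k$ candidates satisfies $|V(W_0,c,M)|\le Q(|M|+1+\kappa)$ for all $c\notin W_0$ and $M\subseteq W_0$. If more than $Q(\ell+\kappa)$ voters put $T$ on top, then every maximizer $W$ of $\Phi_\kappa$ satisfies $|W\cap T|\ge\min(\ell,|T|)$.
\end{lemma}
\begin{proof}
Extend $W_0$ to a committee $W_1$. Since $V(W_1,c,M)\subseteq V(W_0,c,M\cap W_0)$, we have $\Phi_\kappa(W_1,P)\ge-Q$, and so $\Phi_\kappa(W,P)\ge-Q$. Suppose that $|W\cap T|<\min(\ell,|T|)$. Take $c\in T\setminus W$ and $M=W\cap T$. Every voter who puts $T$ on top belongs to $V(W,c,M)$, and $|M|+1\le\ell$. Hence $\Phi_\kappa(W,P)<-Q$, a contradiction.
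\end{proof}

\paragraph{An Equilibrium with Capacities.}
We now give each voter a weight $w_v\ge0$, write $N$ for the total weight, and restrict the ballots to a set $C\subseteq A$.

\begin{lemma}\label{lem:eq}
Let $C\neq\emptyset$, $t,Q>0$, and $\eta\in(0,1]$. There are numbers $y_c\in[0,1]$ and $x_{vc}\in[0,\eta]$, and a set $F$ of voters, with the following properties.
\begin{enumerate}
\item[(a)] $\sum_c y_c\le tN/Q$.
\item[(b)] $\sum_c y_cx_{vc}=t$ for every $v\notin F$.
\item[(c)] Let $S\subseteq C$ contain every $c$ with $y_c=1$. Define residual weights by $w'_v=0$ for $v\in F$, and $w'_v=w_v\max\bigl(0,1-\sum_{d\in S}x_{vd}\bigr)$ otherwise. Then, for all $c\in C\setminus S$ and $M\subseteq S$,
\[
\sum_{v\in V(S,c,M)}(w_v-w'_v)\le Q\,(|M|+1/\eta).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\langle s\rangle_b$ for the point of $[0,b]$ nearest to $s$. For variables $z_c\in[0,2]$ and $\theta_v\in[0,|C|]$, define
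\[
y_c=\min(z_c,1),\qquad b_c=\eta\min(1,2-z_c),\qquad r_{vc}=\langle\theta_v-\pos_v(c)+1\rangle_1,
\]
\[
x_{vc}=b_cr_{vc},\qquad D_c=\sum_v w_vr_{vc},\qquad e_v=\sum_c y_cx_{vc}.
\]
By Brouwer's theorem, the continuous map
\[
z_c\mapsto\langle z_c+b_cD_c-Q\rangle_2,\qquad \theta_v\mapsto\langle\theta_v+t-e_v\rangle_{|C|}
\]
has a fixed point. At this point $z_c<2$, because $z_c=2$ gives $b_c=0$. Thus $b_cD_c\le Q$, with equality if $y_c>0$. Similarly $\theta_v>0$, because $\theta_v=0$ gives $e_v=0$. Thus $e_v\le t$, with equality unless $\theta_v=|C|$.

Let $F=\{v:\theta_v=|C|\}$. This gives (b). Property (a) follows from
\[
Q\sum_cy_c=\sum_cy_cb_cD_c=\sum_vw_ve_v\le tN.
\]

For (c), note that $c\notin S$ implies $y_c<1$, so $b_c=\eta$ and $D_c\le Q/\eta$. The voters with $r_{vc}=1$ therefore contribute at most $Q/\eta$. Let $v\in V(S,c,M)$ have $r_{vc}<1$. Then $v\notin F$, and $x_{vd}=0$ for every $d$ that she ranks below $c$. All members of $S$ that she ranks above $c$ are in $M$, so $w_v-w'_v\le w_v\sum_{d\in M}x_{vd}$. These voters contribute at most $\sum_{d\in M}b_dD_d\le Q|M|$.
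\end{proof}

We always draw $S$ by including each $c$ independently with probability $y_c$. Every outcome of positive probability then meets the hypothesis of (c). We write $N'$ for the total residual weight.

Suppose that $W=S\cup W'$ with $W'\subseteq C\setminus S$. For $c\in C\setminus W$ and $M\subseteq W$, the set $V(W,c,M)$ is contained in both $V(S,c,M\cap S)$ and $V(W',c,M\cap W')$. Hence
\begin{equation}\label{eq:combine}
w\bigl(V(W,c,M)\bigr)\le Q\bigl(|M\cap S|+1/\eta\bigr)+w'\bigl(V(W',c,M\cap W')\bigr).
\end{equation}

\paragraph{Iterated Rounding.}
Repeated use of the equilibrium gives the following set.

\begin{lemma}\label{lem:stable}
For every $B>0$ there is $W\subseteq C$ with $|W|\le4.95\,N/B$ such that $w(V(W,c,M))\le B(|M|+1)$ for all $c\in C\setminus W$ and $M\subseteq W$.
\end{lemma}
\begin{proof}
We use induction on the least integer $j\ge0$ with $0.99^jN/B\le1$. If $j=0$ or $C=\emptyset$, take $W=\emptyset$. Otherwise apply Lemma~\ref{lem:eq} with $t=2.5$, $\eta=1$, and $Q=0.7B$, and let $B'=0.3B$. Since $\max(0,1-\sum_{d\in S}x_{vd})\le\prod_{d\in S}(1-x_{vd})$, property (b) gives
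\[
\mathbb E[w'_v]\le w_v\prod_d(1-y_dx_{vd})\le e^{-2.5}w_v
\]
for $v\notin F$, and $w'_v=0$ for $v\in F$. Therefore
\[
\m\mathbb{}\mathbb E\Bigl[|S|+\frac{5N'}{B'}\Bigr]\le\Bigl(\frac{2.5}{0.7}+\frac{5e^{-2.5}}{0.3}\Bigr)\frac NB<4.95\,\frac NB .
\]
Fix an outcome $S$ of positive probability that meets this bound. Then $N'/B'\le0.99\,N/B$. The induction hypothesis, applied to $C\setminus S$, $w'$, and $B'$, gives a set $W'$ of size at most $5N'/B'$. The set $W=S\cup W'$ has size at most $4.95\,N/B$. By~\eqref{eq:combine}, $w(V(W,c,M))\le(Q+B')(|M|+1)=B(|M|+1)$.
\end{proof}

\paragraph{Completing the Proof of Theorem~\ref{thm:upper}.}
Give every voter weight one and let $C=A$. For (i), apply Lemma~\ref{lem:stable} with $B=5n/(k+1)$. The resulting set has fewer than $k+1$ members. Lemma~\ref{lem:suffices}, with $Q=B$ and $\kappa=0$, shows that the rule of $\Phi_0$ is $5$-proportional.

For (ii), apply Lemma~\ref{lem:eq} with $t=1$, $\eta=\varepsilon^2/9$, and $Q=(1+\varepsilon)n/(k+1)$. For $v\notin F$, the sum $X_v=\sum_{d\in S}x_{vd}$ has mean $1$ and variance at most $\sum_dy_dx_{vd}^2\le\eta$. Thus
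\[
\mathbb E[w'_v]=\tfrac12\,\mathbb E|X_v-1|\le\tfrac12\sqrt\eta=\varepsilon/6 .
\]
So some outcome of positive probability has
\[
|S|+5N'/Q\le(1+5\varepsilon/6)\,n/Q<k+1.
\]
Apply Lemma~\ref{lem:stable} to $C\setminus S$ and $w'$, with $B=Q$, to obtain $W'$. Then $W=S\cup W'$ has at most $k$ members. By~\eqref{eq:combine}, $|V(W,c,M)|\le Q(|M|+1+1/\eta)$. Lemma~\ref{lem:suffices}, with $\kappa=9/\varepsilon^2$, completes the proof.\qed

\subsection{The Tools for the Impossibility Theorem}\label{sec:tools}

\paragraph{Improving a Committee.}
We say that $P'$ \emph{improves} $W$ relative to $P$ if every voter who ranks some $w\in W$ above some $c\notin W$ in $P$ also ranks $w$ above $c$ in $P'$. This relation is transitive. It permits moving members up, moving non-members down, and reordering a consecutive block of non-members.

\begin{lemma}\label{lem:cycle}
Consider a monotone score rule with fixed sets of voters and candidates. There is no infinite sequence of profiles $P_0,P_1,\dots$ and committees $W_0,W_1,\dots$ such that, for every $j$, the committee $W_j$ wins at $P_j$, the profile $P_{j+1}$ improves $W_j$ relative to $P_j$, and $W_j$ does not win at $P_{j+1}$.
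\end{lemma}
\begin{proof}
Let $P'$ improve $W$ relative to $P$. We can turn $P$ into $P'$ by adjacent swaps, each of which reverses a pair that the two profiles order differently on that ballot. Consider a swap that moves $x$ above $d$. If $x\in W$, the score of $W$ does not decrease. If $x\notin W$, then $d\notin W$ by the definition of an improvement. The reverse swap then raises a non-member, so again the score does not decrease. Hence $\Phi(W,P')\ge\Phi(W,P)$.

Along such a sequence we would have
\[
\Phi(W_{j+1},P_{j+1})>\Phi(W_j,P_{j+1})\ge\Phi(W_j,P_j)
\]
for every $j$. This is impossible, as there are finitely many profiles and committees.
\end{proof}

In each construction we fix a number $q$ and assume that every winning committee meets every set put on top by at least $q$ voters. We call such a set \emph{protected}. A \emph{round} starts with a winning committee $W$ and produces a profile that improves $W$ and has a protected set disjoint from $W$. To contradict Lemma~\ref{lem:cycle}, it suffices to show that we can play rounds forever.

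\paragraph{Rows and Pools.}
We divide voters into \emph{rows} of equal size $L$, and identify the voters of each row with $\mathbb Z_L$. Each row $\rho$ has its own \emph{pool} $X_\rho$ of candidates, a copy of the set of words of length $D$ over $\mathbb Z_L$. Different pools are disjoint. Voter $v$ orders the letters as $v,v+1,\dots,v-1$. Her \emph{standard order} of her pool is the resulting lexicographic order.

Each ballot in row $\rho$ consists of three consecutive parts:
\begin{itemize}
\item the \emph{head}, which holds candidates that we have moved to the top;
\item the \emph{body}, which holds the remaining candidates of $X_\rho$;
\item the \emph{tail}, which holds everyone else.
\end{itemize}
We start with empty heads and with bodies in standard order. Candidates who belong to no pool start in the tails. Any number of them may be added, so the constructions work for all sufficiently large $m$.

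A \emph{team} in row $\rho$ is a pair $(T,G)$ of the following kind. The set $T$ consists of all words in $X_\rho$ with some given prefix. The set $G$ consists of voters of the row who have empty heads and put $T$ on top in standard order.

\paragraph{Four Operations.}
Let $W$ be the current winning committee.
\begin{description}
\item[Promote] a member of $W$ on some ballots: move it to the very top, into the head.
\item[Clean:] remove all non-members from all heads. Each goes to the end of the body if it belongs to the voter's pool, and to the end of the tail otherwise.
\item[Reset] a row whose pool contains no member of $W$: after cleaning, put all its bodies in standard order.
\item[Advance] a team $(T,G)$ such that $T$ contains exactly one member $t$ of $W$. Let $\sigma$ be the prefix defining $T$, assumed to be shorter than $D$, and let $t$ have prefix $\sigma v$. Let $T'$ be the set of words with prefix $\sigma(v-1)$, and let $G'=G\setminus\{v\}$. On each ballot in $G'$, move $T'$ to the front of the body, keeping its internal order. The team becomes $(T',G')$.
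\end{description}
All four operations improve $W$. For the first three this is immediate. For the last, every voter other than $v$ orders the letter $v-1$ before $v$. So each voter in $G'$ already ranks all of $T'$ above $t$. She also ranks it above the other members, which lie outside $T$. Thus $T'$ passes only non-members.

After an advance, $T'$ is disjoint from $W$. It is protected as long as $|G'|\ge q$.

\subsection{Three or More Seats and the Droop Quota}\label{sec:droop}

\paragraph{The Electorate.}
Let $q=40$ and $D=4$, and take two rows of $76$ voters each. Add $k-3$ further candidates, each ranked first by her own $40$ further voters, whose ballots never change. Then $n=40k+32$, so $q>n/(k+1)$. These $k-3$ candidates always win. We omit them from the notation and track the other three seats.

\paragraph{Starting a Phase.}
The play is divided into phases, in which the rows take turns being active. Let $\rho$ be the active row and $\omega$ the other one. A phase starts with a winning committee $W$ that satisfies the following conditions.
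\begin{itemize}
\item $W$ has two members $f_1,f_2\notin X_\rho$.
\item After cleaning, no candidate of $X_\rho$ is in a head, and row $\rho$ has a team $(X_\rho,G)$ with $|G|=44$.
\end{itemize}
Split the other $32$ voters of $\rho$ into two sets of $16$. For $i=1,2$, let $H_i$ consist of the $i$-th of these sets and $24$ voters of $\omega$, with $H_1\cap H_2=\emptyset$. Let $H_3$ consist of all these $32$ voters and $8$ further voters of $\omega$. Each $H_i$ has $40$ voters and is disjoint from $G$.

\paragraph{The Four Rounds of a Phase.}
We write $T$ for the current candidate set of the team. The team advances at most four times, so $T$ remains protected throughout.
\begin{enumerate}
\item Clean. Promote $f_1$ on $H_1$ and $f_2$ on $H_2$. At most one member of $W$ lies in $T$, and if there is one, advance. In both cases $W$ misses $T$. The sets $\{f_1\}$, $\{f_2\}$, and $T$ are protected and disjoint. So the next winner is $\{f_1,f_2,t_1\}$ with $t_1\in T$.
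\item Advance, and promote $t_1$ on $H_1$. The next winner is $\{t_1,f_2,t_2\}$, with $t_2$ in the new set $T$.
\item Advance, and promote $t_2$ on $H_2$. The next winner is $\{t_1,t_2,t_3\}$, with $t_3$ in the new set $T$. All three members are in $X_\rho$.
\item Clean, and reset row $\omega$. Advance, and promote $t_3$ on $H_3$. The next winner is $\{t_3,t_4,s\}$, where $t_4$ is in the new set $T$ and $s$ is arbitrary.
\end{enumerate}

\paragraph{Exchanging the Rows.}
After the fourth round, the heads contain only $t_1$ on $H_1$, $t_2$ on $H_2$, and $t_3$ on $H_3$. The committee $\{t_3,t_4,s\}$ contains at most one of $t_1$ and $t_2$. After cleaning, at least $76-8-24=44$ voters of $\omega$ therefore have empty heads. They put $X_\omega$ on top in standard order. No candidate of $X_\omega$ is in a head, and $t_3,t_4\notin X_\omega$. So we can start a phase with $\omega$ active.

To begin the play, take the starting ballots, choose distinct $f_1,f_2\in X_\omega$, and place them in the heads of $H_1$ and $H_2$, respectively. Enter the first phase at its second round, with $T=X_\rho$. The play never ends, which proves Theorem~\ref{thm:lower}(i).\qed

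\subsection{The Hare Quota and Beyond}\label{sec:hare}

With a larger quota, the rule has spare seats. It can use them to keep old members and to give a team a second member. We defeat both responses by running many teams at once.

\begin{proposition}\label{prop:grid}
Let $a\ge u\ge1$ be integers, let $k=a+3u-1$, and let $m$ be sufficiently large. No monotone score rule guarantees a seat to every set that is put on top by at least a fraction
\[
\frac{a}{(a+u)(a+u+1)}
\]
of the voters.
\end{proposition}

\paragraph{The Electorate.}
Let $p=a+u$ and $h=D=up$. Arrange the voters in a grid of $a+u+1$ rows and $p$ columns, with $h$ voters in each cell. Thus $L=ph$. Let $q=ah$, so that $q/n$ is the fraction in the proposition. Note that $k=p+2u-1$.

\paragraph{The Invariants.}
At all times, $u$ rows are \emph{active}, one row is \emph{waiting}, and the other $a$ rows are \emph{passive}. We maintain the following properties.
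\begin{enumerate}
\item[(I1)] Each column $j$ has a \emph{flag} $f_j$, a candidate ranked first, in the head, by all its voters in passive rows. The flags are distinct.
\item[(I2)] Each active row $\rho$ has a team $(T_\rho,G_\rho)$ with $|G_\rho|\ge q$.
\item[(I3)] The bodies in the waiting row $\omega$ are in standard order.
\item[(I4)] No candidate of $X_\omega$, or of any $T_\rho$, is in a head. No candidate is in the heads of voters from two different columns.
\end{enumerate}
We start with teams consisting of whole pools and whole rows. The initial flags are any $p$ candidates from the pool of a passive row.

By (I1), (I2), and (I4), the singletons $\{f_j\}$ and the sets $T_\rho$ are protected and pairwise disjoint. A winning committee therefore contains all $p$ flags and meets each of the $u$ sets $T_\rho$. It has at most $k-p-u=u-1$ members that are neither flags nor in any $T_\rho$. We call them \emph{spare}.

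\paragraph{An Ordinary Round.}
Let $W$ be the winner, and clean. Only $2u-1$ members of $W$ are not flags, so some $T_\rho$ contains exactly one member $t$. Advance this team. Make $t$ the new flag of one column, and promote it on the ballots of that column in passive rows. The columns take turns in cyclic order.

The committee $W$ now misses $T_\rho$. The candidate $t$ was in no head before, and it has left $T_\rho$. So (I1), (I3), and (I4) are preserved. We check (I2) at the end.

\paragraph{Rotating the Rows.}
An \emph{epoch} consists of $p$ advances, so it replaces every flag. In the first round after an epoch, we clean and then change the roles of three rows.
\begin{enumerate}
\item \emph{The waiting row $\omega$ becomes active.} Each current flag was in no head when it was chosen during this epoch, and has since been promoted only in passive rows. By (I4) and the cleaning, the heads in row $\omega$ therefore contain only spare members. Each of these occurs in at most one column. So at least $(p-u+1)h=q+h$ voters of $\omega$ have empty heads. By (I3), they form a team with $T_\omega=X_\omega$.
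\item \emph{A passive row starts waiting.} All non-spare members belong to the pools of the rows that were active during the epoch. There are $a\ge u$ passive rows and at most $u-1$ spare members. So the pool of some passive row contains no member. We reset this row and make it the waiting row. After the cleaning, no candidate of its pool is in a head.
\item \emph{The row that has been active longest becomes passive,} with ties broken arbitrarily. We promote each flag on the ballots in its column of this row.
\end{enumerate}
These steps improve $W$ and preserve the invariants. If $W$ misses the pool of the newly active row, the round is over. Otherwise $W$ meets all $u$ current sets $T_\rho$, and we finish the round with an advance and a new flag, as in an ordinary round. This advance counts toward the new epoch.

\paragraph{The Teams Do Not Run Out.}
A team starts with at least $q+h$ voters and the empty prefix. It stays active for at most $u$ epochs, so it advances at most $up=h=D$ times. Each advance removes at most one voter and extends the prefix by one letter. Thus every advance is possible, and (I2) always holds. The play never ends, which proves Proposition~\ref{prop:grid}.\qed

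\paragraph{Completing the Proof of Theorem~\ref{thm:lower}.}
For (ii), take $u=3$ and $a=k-8\ge12$. Then $a(a+8)\ge(a+3)(a+4)$, so the fraction in Proposition~\ref{prop:grid} is at least $1/k$.

For (iii), take $u=\lfloor(k+1)/6\rfloor$ and $a=k+1-3u$. The fraction, multiplied by $k+1$, equals
\[
\frac{a(a+3u)}{(a+u)(a+u+1)} .
\]
As $k\to\infty$ we have $a/u\to3$, so this tends to $18/16=9/8$. It therefore exceeds $\alpha$ for all large $k$.\qed

\subsection{A Monotone and Proportional Rule for Two Seats}\label{sec:two}

\paragraph{Defining the Rule.}
Let $k=2$. Call a set \emph{heavy} if more than $n/3$ voters put it on top. The \emph{degree} of a candidate is the number of heavy sets containing her. Order the candidates by decreasing degree. Break ties by decreasing Borda score, and any remaining ties by a fixed order. Below, ``first'' and ``ahead'' refer to this order.

Among any three heavy sets, two are put on top by a common voter and hence are nested. So there are at most two inclusion-minimal heavy sets. There is at least one, since $A$ is heavy. We distinguish two kinds of profiles.
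\begin{itemize}
\item A profile is \emph{split} if it has two minimal heavy sets and they are disjoint. We elect the first candidate of each.
\item Otherwise the profile is \emph{joined}, and all heavy sets have a common element. The first candidate overall has maximum degree, so she belongs to all heavy sets. We elect the first two candidates overall.
\end{itemize}
The rule is anonymous and resolute. It runs in polynomial time, because only $nm$ sets can be on top of a ballot. The fixed order matters only when two Borda scores are equal.

\paragraph{Proportionality.}
In both cases the committee meets every heavy set. It remains to consider a set $Z$ with $|Z|\ge2$ that more than $2n/3$ voters put on top. Every heavy set shares a voter with $Z$, and so is nested with $Z$.

At a split profile, neither minimal heavy set contains $Z$, since it would then meet the other one. So both are subsets of $Z$, and both winners are in $Z$. At a joined profile, observe that a heavy set containing a candidate outside $Z$ must strictly contain $Z$. Since $Z$ itself is heavy, each member of $Z$ has a larger degree than each candidate outside $Z$. Again both winners are in $Z$.

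\paragraph{Monotonicity.}
Let $x$ win at $P$, and let $P'$ result from raising $x$. On the changed ballot, one top set that omits $x$ is replaced by a top set that contains $x$. So a set that becomes heavy contains $x$, and a set that ceases to be heavy omits $x$. Consequently, neither the degree nor the Borda score of $x$ decreases relative to that of any other candidate. Thus $x$ stays ahead of everyone she was ahead of.

Suppose that $P$ is split and $x$ is first in the minimal heavy set $U$. At $P'$, the set $U$ is still heavy and $x$ is still first in it. Every heavy subset of $U$ contains $x$, because it either equals $U$ or has just become heavy. If $P'$ is split, one of its minimal heavy sets lies in $U$, and $x$ is elected from it. If $P'$ is joined, the first candidate overall lies in $U$, so it is $x$.

Suppose now that $P$ is joined, and let $e$ be its first candidate, possibly $e=x$. At $P'$, no candidate other than $e$ is ahead of $x$. If $P'$ is joined, $x$ is therefore elected. Let $P'$ be split. Its two minimal heavy sets cannot both have been heavy at $P$, since both would contain $e$. Nor can both be new, since both would contain $x$. So the old one contains $e$, and the new one contains $x$ but not $e$. Hence $x$ is first in the new one and is elected. This proves Theorem~\ref{thm:two}.\qed

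\section{Conclusions}\label{sec:concl}

The axioms that characterize committee scoring rules exclude every guarantee for solid coalitions once there are many candidates. If we keep only the monotonicity of the score, proportionality becomes attainable up to a constant factor. For three or more seats, exact proportionality remains out of reach for every such score.

Three questions are left open. The first is the best factor for monotone scores, which for large committees lies between $9/8$ and $5$. The second is how many candidates the impossibility needs; our constructions use very many. The third is Woodall's question for $k\ge3$. By Theorem~\ref{thm:lower}, a rule that answers it positively cannot maximize a monotone score.

\begin{thebibliography}{99}

\bibitem{aefls}
H.~Aziz, E.~Elkind, P.~Faliszewski, M.~Lackner, and P.~Skowron.
The Condorcet principle for multiwinner elections: From shortlisting to proportionality.
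In {\em Proceedings of IJCAI}, 2017.

\bibitem{agl}
H.~Aziz, Y.~Guo, and P.~Lederer.
Veto proportionality in multiwinner voting with ranked preferences.
arXiv:2611.19353, 2026.

\bibitem{alppr}
H.~Aziz, P.~Lederer, D.~Peters, J.~Peters, and A.~Ritossa.
Committee monotonicity and proportional representation for ranked preferences.
arXiv:2406.19689, 2024.

\bibitem{azizlee}
H.~Aziz and B.~E. Lee.
The expanding approvals rule: Improving proportional representation and monotonicity.
{\em Social Choice and Welfare}, 54:1--45, 2020.

\bibitem{bp}
M.~Brill and J.~Peters.
Robust and verifiable proportionality axioms for multiwinner voting.
In {\em Proceedings of EC}, 2023.

\bibitem{clrvw}
M.~Charikar, A.~Lassota, P.~Ramakrishnan, A.~Vetta, and K.~Wang.
Six candidates are often enough to win a voter majority.
In {\em Proceedings of STOC}, 2025.

\bibitem{cjmw}
Y.~Cheng, Z.~Jiang, K.~Munagala, and K.~Wang.
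Group fairness in committee selection.
{\em ACM Transactions on Economics and Computation}, 8(4), 2020.

\bibitem{dl}
C.~Dong and P.~Lederer.
Refined characterizations of approval-based committee scoring rules.
In {\em Proceedings of AAAI}, 2024.

\bibitem{dummett}
M.~Dummett.
{\em Voting Procedures}.
Oxford University Press, 1984.

\bibitem{efss}
E.~Elkind, P.~Faliszewski, P.~Skowron, and A.~Slinko.
Properties of multiwinner voting rules.
{\em Social Choice and Welfare}, 48(3):599--632, 2017.

\bibitem{jmw}
Z.~Jiang, K.~Munagala, and K.~Wang.
Approximately stable committee selection.
In {\em Proceedings of STOC}, 2020.

\bibitem{kn}
A.~Y. Kondratev and A.~S. Nesterov.
Measuring majority power and veto power of voting rules.
{\em Public Choice}, 183:187--210, 2020.

\bibitem{kps}
G.~Kwacz, G.~Papasotiropoulos, and P.~Skowron.
Proportionality in elections under feasibility constraints and ranked ballots: The solid coalition refinement rule.
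arXiv:2611.10229, 2026.

\bibitem{ls}
M.~Lackner and P.~Skowron.
Consistent approval-based multi-winner rules.
{\em Journal of Economic Theory}, 192:105173, 2021.

\bibitem{ps}
D.~Peters and P.~Skowron.
Proportionality and the limits of welfarism.
In {\em Proceedings of EC}, 2020.

\bibitem{sfs}
P.~Skowron, P.~Faliszewski, and A.~Slinko.
Axiomatic characterization of committee scoring rules.
{\em Journal of Economic Theory}, 180:244--273, 2019. arXiv:1604.01529.

\bibitem{smith}
J.~H. Smith.
Aggregation of preferences with variable electorate.
{\em Econometrica}, 41(6):1027--1041, 1973.

\bibitem{snl}
H.~Song, T.~Nguyen, and Y.-S. Lin.
A few good choices.
Preprint, 2025.

\bibitem{woodall94}
D.~R. Woodall.
Properties of preferential election rules.
{\em Voting Matters}, 3:8--15, 1994.

\bibitem{woodall97}
D.~R. Woodall.
Monotonicity of single-seat preferential election rules.
{\em Discrete Applied Mathematics}, 77(1):81--98, 1997.

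\bibitem{young}
H.~P. Young.
Social choice scoring functions.
{\em SIAM Journal on Applied Mathematics}, 28(4):824--838, 1975.

\end{thebibliography}

\end{document}
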